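\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\bB}{\mathbf B}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\m}{\mathrm m}
\newcommand{\M}{\mathcal M}
\newcommand{\Ca}{\mathcal C^{\alpha}}
\newcommand{\Cp}{\mathcal C^{p\text{-}\mathrm{var}}}

\title{Ballistic random walks in random environment as rough paths:\\
quenched convergence and sharp regularity}
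\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quenched functional CLT in the $p$-variation rough path topology, for all $p>2$, is proved for directionally transient nearest neighbor walks in elliptic i.i.d.\ environments on $\Z^d$, $d\ge2$. The only further assumption is a second moment of the regeneration time. This weakens the known hypotheses even for the walk without its area. For general processes with a regeneration structure we give necessary and sufficient conditions for convergence in the $p$-variation and $\alpha$-H\"older rough path topologies. For bounded jumps, $q$ moments of the regeneration time yield the optimal exponent $\alpha=\frac12-\frac1{2(q-1)}$. We deduce the exact regularity for a class of Dirichlet environments, and we construct a uniformly elliptic ballistic walk with non-zero area anomaly, as asked for by Lopusanschi and Orenshtein.
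\end{abstract}

\section{Introduction}

In Lyons' theory of rough paths \cite{Ly}, the solution of a differential equation depends continuously on the driving signal, provided that the signal is recorded together with its signed area. An invariance principle in a rough path topology therefore determines the limits of the equations driven by a random walk. The limiting area may differ from the L\'evy area by a linear term $t\Gamma$, the \emph{area anomaly}, which enters the limiting equations as an extra drift \cite{Ke}.

Lopusanschi and Orenshtein \cite[Theorem 3.3]{LO} proved such a principle for processes with bounded jumps and a regeneration structure. They assume $q\ge8$ moments of the regeneration times and obtain the H\"older exponents $\alpha<\frac12-\frac1{4\lfloor q/4\rfloor}$. Orenshtein \cite{Or} then proved convergence in $p$-variation under a condition which, for bounded jumps, holds when there are three moments. For random walks in random environment (RWRE) both results are annealed, that is, averaged over the environment.

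For ballistic RWRE, convergence in almost every fixed environment has been studied in the uniform topology. The annealed functional CLT needs only $\E[\tau_1^2]<\infty$, where $\tau_1$ is the first regeneration time \cite{Sz00}. The quenched one was proved by Rassoul-Agha and Sepp\"al\"ainen \cite{RS} with more than $176d$ moments, and by Berger and Zeitouni \cite{BZ} with uniform ellipticity and high moments. Bouchet, Sabot and dos Santos \cite{BSS} reached $\E[\tau_1^2(\log\tau_1)^m]<\infty$, $m>1+1/\gamma$, by assuming Sznitman's condition $(\mathrm T)_\gamma$ as well.

Our first result, Theorem \ref{thm:annealed}, characterizes rough path convergence of regenerative processes, in $p$-variation and in H\"older norm. For bounded jumps it needs two moments in $p$-variation. With $q$ moments it gives $\alpha\le\frac12-\frac1{2(q-1)}$, which cannot be improved. Our second and principal result, Theorem \ref{thm:quenched}, is the quenched rough path limit for RWRE under $\E[\tau_1^2]<\infty$, without $(\mathrm T)_\gamma$ or uniform ellipticity. To our knowledge it is the first quenched rough path limit for this model, and its projection to the uniform topology is also new. Finally, Theorem \ref{thm:anomaly} answers \cite[Problem 5.7]{LO}.

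The rough version of Donsker's theorem is due to \cite{BFH}; see also \cite{Ch,CFKMZ}. Stationary processes are treated in \cite{DOP,EFO}. Quenched rough limits for random conductances, where the walk is reversible, were recently obtained in \cite{BBOS}. The preprint \cite{OA} derives ballisticity from directional transience in uniformly elliptic environments. We do not use it, and we do not address whether transience forces $\E[\tau_1^2]<\infty$.

Several of our tools are borrowed. Variance bounds along geometric subsequences, obtained from two walks in one environment, go back to Bolthausen and Sznitman \cite{BoS}. Bounding the intersections of these walks by comparison with independent walks is central in \cite{BZ,RS}. We count oscillations as in \cite{Le,Ch}, iterate the count as in Hoffmann-J{\o}rgensen's inequality \cite{HJ}, state martingale bounds pathwise in the spirit of \cite{BeS}, and identify the limit as in \cite{SV}. The main new ingredient is Proposition \ref{prop:key}, which bounds the quenched mean of any bounded martingale transform of the regeneration blocks. Over $n$ blocks, those of duration about $L$ contribute to this bound with a gain of a power of $L/\sqrt n$. Such a gain is summable over dyadic $n\ge L^2$ with no logarithmic loss.

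\subsection{Structure of the paper}
Section \ref{sec:basics} fixes the rough path setting and Section \ref{sec:results} states the two main theorems. Sections \ref{sec:simple} and \ref{sec:appl} contain their consequences and the example with non-zero anomaly. The main theorems are proved in Sections \ref{sec:proofA} and \ref{sec:proofQ}.

\section{Basic notions in rough path theory}\label{sec:basics}

The facts recalled here can be found in \cite[Chapters 7 and 8]{FV}. We realize $G=G^2(\R^d)$ as the set of pairs $(y,a)$, with $y\in\R^d$ and $a$ an antisymmetric $d\times d$ matrix, under the product
\[
(y,a)(y',a')=\big(y+y',\,a+a'+\tfrac12(y\otimes y'-y'\otimes y)\big).
\]
The dilations $\delta_\lambda(y,a)=(\lambda y,\lambda^2a)$ are automorphisms. For a $G$-valued path we write $\bx_{s,t}=\bx_s^{-1}\bx_t$. The \emph{lift} of a Lipschitz path $x$ in $\R^d$ starts at the identity and has increments
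\[
\bx_{s,t}=\Big(x_{s,t},\ \tfrac12\int_s^t(x_{s,u}\otimes dx_u-dx_u\otimes x_{s,u})\Big),\qquad x_{s,t}=x_t-x_s .
\]
The Carnot--Carath\'eodory norm $\|g\|$ is the least length of a path whose lift ends at $g$. It is symmetric, subadditive and homogeneous under dilations. Moreover $\|(y,a)\|$ is at least $|y|$ and is comparable to $|y|+|a|^{1/2}$.

Let $0<\alpha<\frac12$ and $p>2$. For a continuous $\bx:[0,1]\to G$ starting at the identity, define the moduli
\[
\m_\alpha(\bx,\eta)=\sup_{0<t-s\le\eta}\frac{\|\bx_{s,t}\|}{(t-s)^\alpha},\qquad
\m_p(\bx,\eta)=\sup_{\mathcal P}\Big(\sum_{[s,t]\in\mathcal P}\|\bx_{s,t}\|^p\Big)^{1/p},
\]
where $\mathcal P$ runs over partitions of mesh at most $\eta$. Without the restriction by $\eta$, these expressions are the $\alpha$-H\"older and $p$-variation norms. Replacing $\bx_{s,t}$ by $\bx_{s,t}^{-1}\by_{s,t}$ in the norms gives the corresponding distances.

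Let $\Ca$ and $\Cp$ be the Polish spaces of paths whose modulus vanishes as $\eta\to0$. For $\alpha>\frac13$ and $p<3$ these are the usual spaces of geometric rough paths. Other time horizons reduce to $[0,1]$ by scaling.

\begin{lem}\label{lem:modulus}
Let $\mathcal C$ be one of these spaces and $\m$ its modulus. Random elements $\bx^n$ of $\mathcal C$ converge in law to a random element $\bx$ of $\mathcal C$ if and only if they do so in the uniform topology and
\begin{equation}\label{eq:modulus}
\lim_{\eta\to0}\limsup_{n\to\infty}\pr(\m(\bx^n,\eta)\ge\eps)=0\quad\text{for every }\eps>0 .
\end{equation}
\end{lem}

\begin{proof}
Necessity follows from the portmanteau theorem, since $\m(\cdot,\eta)$ is continuous on $\mathcal C$. Conversely, by separating short intervals from long ones, the distance between $\bx$ and $\by$ is at most
\[
\m(\bx,\eta)+\m(\by,\eta)+\eta^{-1}\sup_{s<t}\|\bx_{s,t}^{-1}\by_{s,t}\|.
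\]
By the Arzel\`a--Ascoli theorem, a set on which the modulus vanishes uniformly is thus relatively compact in $\mathcal C$. Hence \eqref{eq:modulus} gives tightness.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{Processes with a regeneration structure}

\begin{defn}[\cite{LO}]
A process $(X_t)_{t=0,1,\dots}$ in $\R^d$ with $X_0=0$ has a \emph{regeneration structure} if there are random integers $0=\tau_0<\tau_1<\cdots$ such that the \emph{blocks}
\[
\zeta_k=(X_{\tau_k,\tau_k+t})_{0\le t\le T_k},\qquad T_k=\tau_{k+1}-\tau_k,
\]
are independent for $k\ge0$ and identically distributed for $k\ge1$.
\end{defn}

Assume that $\mu=\E[T_1]$ and $\E|X_{\tau_1,\tau_2}|$ are finite, and put $v=\E[X_{\tau_1,\tau_2}]/\mu$. Let $\bX$ be the lift of the linear interpolation of $X_t-tv$, and set
\[
\bX^N_t=\delta_{N^{-1/2}}\bX_{Nt}\quad(0\le t\le1),\qquad \xi_k=(Y_k,a_k)=\bX_{\tau_k,\tau_{k+1}} .
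\]
Assume also that $\E\|\xi_1\|^2<\infty$. This says exactly that the expectations in
\[
M=\E[Y_1\otimes Y_1]/\mu,\qquad \Gamma=\E[a_1]/\mu
\]
exist. The limit will be $\bB_t=(B_t,A_t+t\Gamma)$, where $B$ is a Brownian motion with covariance $M$ and $A$ is its L\'evy area. Almost surely $\bB$ belongs to all the spaces above.

Let $V_k$ be the $p$-variation norm and $H_k$ the $\alpha$-H\"older norm of $\bX$ on $[\tau_k,\tau_{k+1}]$. Throughout,
\[
r=\big(\tfrac12-\alpha\big)^{-1}.
\]

\begin{thm}\label{thm:annealed}
Under these assumptions, for every $p>2$ and every $0<\alpha<\frac12$:
\begin{enumerate}
\item[(a)] $\bX^N\Rightarrow\bB$ in $\Cp$ if and only if $\pr(V_1>u)=o(u^{-2})$ as $u\to\infty$;
\item[(b)] $\bX^N\Rightarrow\bB$ in $\Ca$ if and only if $\pr(H_1>u)=o(u^{-r})$ as $u\to\infty$.
\end{enumerate}
\end{thm}

The jumps may be unbounded, and no moment of the initial block is required.

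\subsection{Random walks in random environment}

Under $P$, let $\om_x=(\om_x(e))_{|e|=1}$, $x\in\Z^d$, be i.i.d.\ probability vectors indexed by the unit vectors of $\Z^d$. The environment is \emph{elliptic} if all entries are a.s.\ positive. The quenched law $P_{x,\om}$ is that of the Markov chain which starts at $x$ and jumps from $y$ to $y+e$ with probability $\om_y(e)$. We write $P_\om=P_{0,\om}$. The annealed law $\pr$ is the joint law of $\om$ and the walk started at $0$. The corresponding expectations are $E$, $E_{x,\om}$, $E_\om$ and $\E$.

Fix a unit vector $\ell\in\R^d$, call $x\cdot\ell$ the \emph{level} of $x$, and assume that
\begin{equation}\label{eq:transient}
\pr(X_t\cdot\ell\to\infty)=1 .
\end{equation}
After a lattice symmetry we may suppose that $\ell_1>0$ and $\ell_i\ge0$ for all $i$. The \emph{regeneration times} $\tau_1<\tau_2<\cdots$ are the times $t\ge1$ with
\begin{equation}\label{eq:cut}
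X_s\cdot\ell<X_t\cdot\ell\le X_{s'}\cdot\ell\qquad\text{for all }s<t\le s' .
\end{equation}
Let $D=D(X)$ be the first time that the path is strictly below its initial level. We use the following result of Sznitman and Zerner \cite{SZ}, for which uniform ellipticity is not needed (see \cite[Section 2]{RS}). Under \eqref{eq:transient}, $\pr(D=\infty)>0$, the $\tau_k$ form a regeneration structure, and $(\zeta_k)_{k\ge1}$ has the law of $(\zeta_k)_{k\ge0}$ under $\pr(\cdot\mid D=\infty)$. In particular $\E[T_1^s]\le C\E[\tau_1^s]$, and $v\cdot\ell>0$ when $\mu<\infty$.

The law of a block is explicit. A \emph{bridge} is a nearest neighbor path $\zeta$ from $0$, with a finite number $|\zeta|\ge1$ of steps, whose levels are non-negative and whose last level exceeds all earlier ones. It is \emph{irreducible} if no time $0<t<|\zeta|$ satisfies \eqref{eq:cut} within $\zeta$. Write $w\succ\zeta$ if the path $w$ begins with $\zeta$. In that case let $D^\zeta(w)$ be the value of $D$ for the rest of $w$. The environments below and above a level are independent, so for irreducible bridges
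\begin{equation}\label{eq:bridge}
\pr(\zeta_1=\zeta)=\pr(X\succ\zeta),\qquad
\pr(X\succ\zeta,\ D^\zeta\in\cdot\,)=\pr(\zeta_1=\zeta)\,\pr(D\in\cdot\,).
\end{equation}

\begin{thm}\label{thm:quenched}
Consider an elliptic i.i.d.\ environment on $\Z^d$, $d\ge2$, satisfying \eqref{eq:transient} and $\E[\tau_1^2]<\infty$.
\begin{enumerate}
\item[(a)] For $P$-a.e.\ $\om$ and every $p>2$, $\bX^N\Rightarrow\bB$ in $\Cp$ under $P_\om$.
\item[(b)] Suppose also that $\E[T_1^{s}]<\infty$ for some $s>2$, and let $0<\alpha<\frac12$. Then $\bX^N\Rightarrow\bB$ in $\Ca$ under $P_\om$ for $P$-a.e.\ $\om$ if and only if $\pr(H_1>u)=o(u^{-r})$.
\end{enumerate}
\end{thm}

\begin{rem}
We have $Y_1=X_{\tau_1,\tau_2}-T_1v$ with $v\ne0$. So when $X_{\tau_1,\tau_2}$ is square integrable, as it is under $(\mathrm T)_\gamma$, the covariance $M$ is finite only if $\E[T_1^2]<\infty$.
\end{rem}

\section{Simple applications}\label{sec:simple}

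\subsection{Bounded jumps}

\begin{cor}\label{cor:bounded}
Let $X$ have bounded jumps and a regeneration structure. If $\E[T_1^2]<\infty$, then $\bX^N\Rightarrow\bB$ in $\Cp$ for all $p>2$. If $\pr(T_1>t)=o(t^{-q})$ for some $q>2$, in particular if $\E[T_1^q]<\infty$, then $\bX^N\Rightarrow\bB$ in $\Ca$ for all
\[
\alpha\le\alpha(q):=\frac12-\frac1{2(q-1)} .
\]
For the walks of Theorem \ref{thm:quenched}, these convergences also hold under $P_\om$ for a.e.\ $\om$.
\end{cor}

\begin{proof}
Bounding the norm by the length gives $\|\bX_{s,t}\|\le C(t-s)$. Hence $\|\xi_1\|\le V_1\le CT_1$ and $H_1\le CT_1^{1-\alpha}$. Finally, $\alpha\le\alpha(q)$ is equivalent to $r(1-\alpha)\le q$.
\end{proof}

These conditions on $T_1$ are optimal. Take any law for $T_1$, and let each block be a straight run in the direction $\pm e_1$, with an independent fair sign. Then $|Y_1|=T_1$ and $H_1=T_1^{1-\alpha}$. So $M$ is finite only if $\E[T_1^2]<\infty$, and in that case convergence in $\mathcal C^{\alpha(q)}$ is equivalent to $\pr(T_1>t)=o(t^{-q})$.

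\subsection{Unbounded jumps}

For a centered random walk with finite variance, $T_1=1$ and $H_1=|Y_1|$. The lifted walk therefore converges in $\Ca$ exactly when $\pr(|Y_1|>u)=o(u^{-r})$. This is the condition of Ra\v ckauskas and Suquet \cite{RaSu} for the walk itself, so the lift requires no extra integrability.

Theorem \ref{thm:annealed}(a) also contains the result of \cite{Or}. That result assumes $\E[T_1\Xi^2]<\infty$, where $\Xi$ is the maximal displacement of the centered process in $\zeta_1$. Within this block $\|\bX_{s,t}\|^2\le C\Xi^2(t-s)$, so $V_1^2\le CT_1\Xi^2$ is integrable.

\section{Applications}\label{sec:appl}

\subsection{The ballistic class}

Consider a uniformly elliptic i.i.d.\ environment, $d\ge2$, satisfying Sznitman's condition $(\mathrm T')$, or equivalently the polynomial condition of \cite{BDR}. This is the class studied in \cite[Theorem 5.3]{LO}. Here $\tau_1$ has all moments \cite{Sz01}, so Corollary \ref{cor:bounded} gives quenched convergence in $\Ca$ for all $\alpha<\frac12$. We now show that the anomaly need not vanish in this class.

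\begin{thm}\label{thm:anomaly}
Let $d\ge2$, and let $(U_x)_{x\in\Z^d}$ be i.i.d.\ and non-constant, with values in $[\frac14,\frac34]$ and mean $\frac12$. Put $\om_x(-e_1)=\eps$ and $\om_x(e)=\eps^2$ for $e\notin\{\pm e_1,e_2\}$. Divide the remaining mass between $e_1$ and $e_2$ in the proportions $U_x$ and $1-U_x$. For small $\eps>0$ this environment belongs to the ballistic class, and
\[
\Gamma^{1,2}=\eps\operatorname{Var}(U_0)+O(\eps^2)\ne0 .
\]
\end{thm}

\begin{proof}
Take $\ell$ proportional to $(1,\dots,1)$. In every environment, the sum of the coordinates of $X$, which we call the height, is a $\pm1$ random walk. It steps down with probability $\eps'=\eps+(d-1)\eps^2$. The environment is thus uniformly elliptic and non-nestling, which implies $(\mathrm T')$ \cite{Sz01}.

An irreducible bridge of final height $h$ must step down from each of the heights $1,\dots,h-1$. If it has $j$ down steps, its duration is therefore $h+2j\le3j+1$. By \eqref{eq:bridge}, such bridges have total probability at most $2^{3j+2}(\eps')^j$. It follows that
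\[
\mu=1+O(\eps),\qquad v=\tfrac12(e_1+e_2)+O(\eps).
\]
Since $|a_1|\le CT_1^2$, the bridges with $j\ge2$ contribute $O(\eps^2)$ to $\E[a_1]$. Those with $j=0$ are single steps and have no area.

For $j=1$ the only pattern is up, down, up, up. Outside an event of probability $O(\eps^2)$, the steps are $(s_1,-e_1,s_3,s_4)$ with $s_i\in\{e_1,e_2\}$. These eight bridges have total probability $\eps+O(\eps^2)$. Let $\sigma_i=1$ if $s_i=e_1$ and $\sigma_i=-1$ otherwise. Up to $O(\eps)$, the centered up steps have first two coordinates $\sigma_i(\frac12,-\frac12)$, and the centered down step has $(-\frac32,-\frac12)$. Hence
\[
a_1^{1,2}=\tfrac12(\sigma_3+\sigma_4-\sigma_1)+O(\eps).
\]
The same variable $U_x$ is used twice only when $s_1=e_1$, in which case both $s_1$ and $s_3$ leave the origin. Conditionally on the eight bridges, $\sigma_1$ and $\sigma_4$ therefore have mean zero, while $\sigma_3$ has mean $E[U_0(2U_0-1)]=2\operatorname{Var}(U_0)$.
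\end{proof}

\subsection{Dirichlet environments}

Let $d\ge2$ and let $\om_0$ have the Dirichlet law with positive weights $(b_e)$, where $\sum_{i=1}^d|b_{e_i}-b_{-e_i}|>1$. Put
\[
\kappa=2\sum_eb_e-\max_e(b_e+b_{-e}).
\]
For a suitable $\ell$ it is known that \eqref{eq:transient} holds, that $\max_{t\le\tau_1}|X_t|$ has all moments, and that $\E[\tau_1^s]<\infty$ for $s<\kappa$; see \cite[Section 2]{BSS} and \cite[Section 6]{ST}. Annealed rough limits were obtained for $\kappa>8$ in \cite{LO} and, in $p$-variation, for $\kappa>3$ in \cite{Or}.

\begin{thm}
Let $\kappa>2$. For a.e.\ $\om$, under $P_\om$ we have $\bX^N\Rightarrow\bB$ in $\Cp$ for all $p>2$ and in $\Ca$ for all $\alpha<\frac12-\frac1{2(\kappa-1)}$. For every other $\alpha<\frac12$, both quenched and annealed convergence in $\Ca$ fail.
\end{thm}

\begin{proof}
The convergence follows from Corollary \ref{cor:bounded}. For the converse, let $e$ attain the maximum in $\kappa$, with $e\cdot\ell\ge0$. The path which repeats the pair of steps $e,-e$ exactly $m\ge1$ times and then takes the steps $e,e_1$ is an irreducible bridge. By \eqref{eq:bridge} and the formula for Dirichlet moments,
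\[
\pr(T_1=2m+2)\ge E[\om_0(e)^{m+1}]\,E[\om_0(-e)^m\om_0(e_1)]\ge cm^{-\kappa-1}.
\]
Thus $\pr(T_1>t)\ge ct^{-\kappa}$. If $T_1>t$ and $|X_{\tau_1,\tau_2}|\le|v|t/2$, then $H_1\ge|Y_1|T_1^{-\alpha}>|v|t^{1-\alpha}/2$. Since $X_{\tau_1,\tau_2}$ has all moments, $\pr(H_1>u)\ge cu^{-\kappa/(1-\alpha)}$ for large $u$. This is not $o(u^{-r})$ when $\alpha\ge\alpha(\kappa)$.
\end{proof}

\section{Proof of Theorem \ref{thm:annealed}}\label{sec:proofA}

We prove a conditional statement which serves both main theorems. In the setting of Theorem \ref{thm:annealed}, let $(P_\om)$ be any probability kernel with $\pr=\int P_\om\,P(d\om)$. In this section $n$ runs over the powers of $2$. We often use the fact that $\sum_n\E|F_n|<\infty$ implies $E_\om|F_n|\to0$ for a.e.\ $\om$.

Say that $F_n\to0$ \emph{conditionally} if $F_n\to0$ in $P_\om$-probability for a.e.\ $\om$. Convergence $\pr$-a.s.\ implies this. A \emph{transform} is a random variable
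\[
\M_n=n^{-1/2}\sum_{k=1}^nc_k\cdot Y_k ,
\]
where $c_k$ is a measurable function of $(\zeta_0,\dots,\zeta_{k-1})$, possibly depending on $n$, with $|c_k|\le1$. Consider the following conditions.
\begin{itemize}
\item[(Q)] For each sequence of transforms, $E_\om[\M_n]\to0$ for a.e.\ $\om$. The null set may depend on the sequence.
\item[(Q$^+$)] For some $\beta\in(0,1]$ and $C$, we have $\E\|\xi_1\|^{2+2\beta}<\infty$ and $E|E_\om[\M_n]|\le Cn^{-\beta}$ for all transforms.
\end{itemize}
The constant kernel $P_\om=\pr$ satisfies (Q), since $\E[Y_1]=0$.

\begin{prop}\label{prop:criterion}
Assume (Q).
\begin{enumerate}
\item[(a)] If $n^{-p/2}\sum_{k=0}^nV_k^p\to0$ conditionally, then $\bX^N\Rightarrow\bB$ in $\Cp$ under $P_\om$ for a.e.\ $\om$.
\item[(b)] If $n^{-1/r}\max_{0\le k\le n}H_k\to0$ conditionally, and either the kernel is constant or (Q$^+$) holds, then the same is true in $\Ca$.
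\end{enumerate}
\end{prop}

\begin{proof}
It suffices to treat powers of $2$. Indeed, for $N\le n<2N$ we have $\bX^N_t=\delta_{\sqrt{n/N}}\bX^n_{tN/n}$. This rescaling is jointly continuous in $N/n$ and the path for the uniform topology. It preserves the law of $\bB$ and multiplies either modulus by at most $\sqrt2$. So Lemma \ref{lem:modulus} transfers the convergence from $n$ to $N$.

Set
\[
Z_k=\delta_{n^{-1/2}}(\xi_1\cdots\xi_k),\quad u_k=n^{-1/2}\|\xi_k\|,\quad \chi(u)=u\wedge u^2,\quad b=\E\|\xi_1\|^2 .
\]
There are five steps. Only countably many null sets are discarded, because $\lambda$ and $\eps$ below range over countable sets and $\eta$ over negative powers of $2$.

\medskip\noindent\textbf{Step 1: Laws of large numbers.}
Summing two geometric series gives $\sum_nn\,\E[u_1\wedge u_1^3]\le Cb$. Hence, for a.e.\ $\om$,
\begin{equation}\label{eq:lindeberg}
E_\om\sum_{k=1}^n u_k\wedge u_k^3\to0 .
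\end{equation}
In particular $\max_{1\le k\le n}u_k\to0$ conditionally. Let $|h(\xi)|\le C\|\xi\|^2$, and let $s<t$ be dyadic rationals in $[0,1]$. Then for a.e.\ $\om$
\begin{equation}\label{eq:lln}
E_\om\Big|\frac1n\sum_{ns<k\le nt}h(\xi_k)\one_{\{u_k\le1\}}-(t-s)\E[h(\xi_1)]\Big|\to0 .
\end{equation}
Indeed, under $\pr$ the mean of the normalized sum converges to the stated limit, and its variance is at most $Cn\E[u_1\wedge u_1^3]$, which is summable.

For an integer interval $I=[i,j]\subset[0,n]$, put $|I|=j-i$ and
\[
\Theta_I=\Big(\sum_{i<k\le j}\chi(u_k)-b|I|/n\Big)_+ .
\]
By \eqref{eq:lindeberg} and \eqref{eq:lln}, $E_\om[\Theta_{[ns,nt]}]\to0$. Under (Q$^+$), the bounds $\E[\chi(u_1)]\le b/n$ and $\chi(u)^2\le u^{2+2\beta}$ give
\begin{equation}\label{eq:theta}
\E[\Theta_I]\le\big(n\E[u_1^{2+2\beta}]\big)^{1/2}\le Cn^{-\beta}.
\end{equation}

\medskip\noindent\textbf{Step 2: Counting oscillations.}
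Let $\phi$ be smooth on $G$ and constant outside a compact set. Put $\phi_g(\xi)=\phi(g\xi)$ and, for $\xi=(y,a)$,
\[
\mathcal A_g(\xi)=\tfrac12\nabla_y^2\phi_g(0)[y,y]+\nabla_a\phi_g(0)\cdot a .
\]
Taylor's formula gives, uniformly in $g$,
\begin{equation}\label{eq:taylor}
\phi(g\xi)-\phi(g)=\nabla_y\phi_g(0)\cdot y+\mathcal A_g(\xi)\one_{\{\|\xi\|\le1\}}+O(\|\xi\|\wedge\|\xi\|^3).
\end{equation}
The coefficients are bounded and uniformly continuous in $g$. The last two terms together are $O(\chi(\|\xi\|))$.

For $0<\lambda\le1$ and $I=[i,j]$ define
\[
\rho_0=i,\qquad\rho_{l+1}=\inf\{k>\rho_l:\|Z_{\rho_l,k}\|\ge\lambda\},\qquad\nu_I(\lambda)=\max\{l:\rho_l\le j\}.
\]
On each $[\rho_l,\rho_{l+1})$ the path $Z$ has diameter at most $2\lambda$. Therefore
\begin{equation}\label{eq:osc}
\nu_I(\lambda)<K\quad\Longrightarrow\quad\|Z_{k,k'}\|\le K\Big(2\lambda+\max_{k<m\le k'}u_m\Big)\quad\text{for all }k<k'\text{ in }I .
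\end{equation}

Choose $\phi\ge0$ vanishing at the identity and equal to $1$ on $\{\|g\|\ge1\}$. Summing \eqref{eq:taylor} along the path $k\mapsto\delta_{1/\lambda}Z_{\rho_l,k}$, and using $\chi(u/\lambda)\le\lambda^{-2}\chi(u)$, we obtain the pathwise inequality
\begin{equation}\label{eq:pathwise}
\one_{\{\nu_I(\lambda)\ge l+1\}}\le C\sum_{\rho_l<k\le\rho_{l+1}\wedge j}\Big(\frac{c_k\cdot Y_k}{\lambda\sqrt n}+\frac{\chi(u_k)}{\lambda^2}\Big).
\end{equation}
Here $|c_k|\le1$, and both $c_k$ and the event $\{\rho_l<k\le\rho_{l+1}\}$ are determined by the blocks before $\zeta_k$. So the linear terms add up to $C\lambda^{-1}\M_n^{I,l}$ for a transform $\M_n^{I,l}$. The other terms add up to at most
\[
C\lambda^{-2}\big(\one_{\{\nu_I(\lambda)\ge l\}}\,b|I|/n+\Theta_I\big).
\]
Take $E_\om$ and iterate over $l$. This gives
\begin{equation}\label{eq:HJ}
P_\om(\nu_I(\lambda)\ge K)\le\Big(\frac{Cb|I|}{n\lambda^2}\Big)^K+\frac C{\lambda^2}\sum_{l<K}\big(|E_\om[\M_n^{I,l}]|+E_\om[\Theta_I]\big),
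\end{equation}
the bound being trivial when the first term exceeds $1$.

Under $\pr$, inequality \eqref{eq:HJ} holds with the first term alone. To see this, take expectations directly in \eqref{eq:pathwise} and use that $\xi_k$ is independent of the earlier blocks.

\medskip\noindent\textbf{Step 3: Convergence in the uniform topology.}
Apply \eqref{eq:HJ} with $K=2$ to the intervals $I=[j\eta n,(j+2)\eta n]\subset[0,n]$. By (Q) and Step 1,
\[
\limsup_nP_\om\big(\max_I\nu_I(\lambda)\ge2\big)\le C\eta\lambda^{-4}.
\]
With \eqref{eq:osc}, this shows that for a.e.\ $\om$ the processes $(Z_{\lfloor nt\rfloor})_{t\le1}$ are tight in the Skorokhod space, with continuous limit points.

Let $\phi\in C_c^\infty(G)$ and $\mathcal L\phi(g)=\E[\mathcal A_g(\xi_1)]$. Let $s<t$ be dyadic, and let $F$ be a bounded continuous function of finitely many $Z_{ns'}$ with dyadic $s'\le s$. We claim that for a.e.\ $\om$
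\[
E_\om\Big[F\cdot\Big(\phi(Z_{nt})-\phi(Z_{ns})-\frac1n\sum_{ns<k\le nt}\mathcal L\phi(Z_{k-1})\Big)\Big]\to0 .
\]
Expand each increment by \eqref{eq:taylor}. The linear terms, multiplied by $F$, form a constant multiple of a transform, and (Q) applies. The remainders vanish by \eqref{eq:lindeberg}. In the other terms, freeze $g=Z_{k-1}$ on intervals of length $\eta n$ and apply \eqref{eq:lln} to the entries of $y\otimes y$ and $a$. The error from freezing is at most $C(1+\Theta_{[0,n]})$ times the largest oscillation of the coefficients on such an interval. That oscillation is bounded, and by tightness it vanishes in probability as $n\to\infty$ and then $\eta\to0$. The claim follows.

Use the claim for countable determining families of $\phi$ and $F$. For a.e.\ $\om$, every limit point then solves the martingale problem for $\mathcal L$. This operator is the generator of $(\bB_{\mu t})$, which solves an SDE with affine coefficients. The problem is therefore well posed, and $Z_{\lfloor n\cdot\rfloor}\Rightarrow\bB_{\mu\cdot}$ under $P_\om$.

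Define $k(t)$ by $\tau_{k(t)}\le t<\tau_{k(t)+1}$. Then $k(t)\le t$, and $k(nt)/n\to t/\mu$ uniformly on $[0,1]$, a.s. For $nt\ge\tau_1$,
\[
\bX^n_t=(\delta_{n^{-1/2}}\xi_0)\;Z_{k(nt)-1}\;\delta_{n^{-1/2}}\bX_{\tau_{k(nt)},nt}.
\]
The initial block is a.s.\ negligible. The norm of the last factor is at most $n^{-1/2}\max_{k\le n}V_k$, and also at most $n^{-1/r}\max_{k\le n}H_k$. Under either hypothesis we conclude that $\bX^n\Rightarrow\bB$ uniformly under $P_\om$. It remains to verify \eqref{eq:modulus}.

\medskip\noindent\textbf{Step 4: The $p$-variation modulus.}
Fix $2<p'<p$ and put $\nu_i=\nu_{[0,n]}(2^{-i})$. Summing \eqref{eq:pathwise} over $l$ and then over $i$ gives
\[
\sum_{i\ge0}2^{-ip'}\nu_i\le C\M_n+C\sum_{k=1}^n\chi(u_k)
\]
for a single transform $\M_n$. The $P_\om$-mean of the left side is thus bounded in $n$ for a.e.\ $\om$.

If $\|Z_{k,k'}\|\ge2\lambda$, then $(k,k']$ contains some $\rho_l$. So a partition of $[0,n]$ has at most $\nu_i$ increments of norm at least $2^{1-i}$. Consequently the $p'$-variation norm $W_n$ of $(Z_k)_{k\le n}$ satisfies
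\[
W_n^{p'}\le\nu_0\max_{k<k'\le n}\|Z_{k,k'}\|^{p'}+\sum_{i\ge1}2^{(2-i)p'}\nu_i ,
\]
and it is tight under $P_\om$.

Every time interval splits into at most two pieces lying inside blocks and one piece between regeneration times. Hence
\[
\m_p(\bX^n,\eta)^p\le3^{p-1}\Big(n^{-p/2}\sum_{k=0}^nV_k^p+W_n^{p'}\sup_{0<t-s\le\eta}\|\bX^n_{s,t}\|^{p-p'}\Big).
\]
Together with Step 3, this gives \eqref{eq:modulus} and proves (a).

\medskip\noindent\textbf{Step 5: The H\"older modulus.}
Fix $\eps\in(0,1)$ and $K=\lceil r\rceil$. For each power of two $s\in[1/n,\eta]$, consider the intervals $I=[jsn,(j+2)sn]\subset[0,n]$. There are at most $1/s$ of them. Call $I$ \emph{bad} if $\nu_I(\eps s^\alpha)\ge K$. As $1-2\alpha=2/r$, the first term of \eqref{eq:HJ} is at most $C_\eps s^2$. Summing over $I$ and $s$, the $\pr$-probability that some interval is bad is at most $C_\eps\eta$.

Under (Q$^+$) the same bound holds for the $\limsup$ of the $P_\om$-probabilities. Indeed, the scales $s<n^{-\beta/4}$ contribute an event of $\pr$-probability at most $C_\eps n^{-\beta/4}$, which is summable. The other scales contain at most $2n^{\beta/4}$ intervals, each with $\lambda^{-2}\le\eps^{-2}n^{\beta/4}$. By (Q$^+$) and \eqref{eq:theta}, the sum of their error terms in \eqref{eq:HJ} has mean at most $C_\eps n^{-\beta/2}$. So it tends to zero a.s.

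Suppose that no interval is bad, and let $0\le k<k'\le n$ with $k'-k\le\eta n$. Then $[k,k']$ lies in one of our intervals, at a scale $s\le2(k'-k)/n$. We apply \eqref{eq:osc} together with
\[
k'-k\le\tau_{k'+1}-\tau_{k+1},\qquad u_m\le n^{-1/r}H_m(T_m/n)^\alpha .
\]
Splitting time intervals as in Step 4, we obtain
\[
\m_\alpha(\bX^n,\eta)\le4K\eps+(K+2)\,n^{-1/r}\max_{0\le k\le n}H_k .
\]
Since $K$ does not depend on $\eps$, this gives \eqref{eq:modulus} and proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:annealed}]
The tail condition in (a) implies that
\[
n\pr(V_1>\sqrt n)\to0\quad\text{and}\quad n^{1-p/2}\E[V_1^p;V_1\le\sqrt n]\to0.
\]
Thus $n^{-p/2}\sum_{k\le n}V_k^p\to0$ in probability. The tail condition in (b) is equivalent to $N^{-1/r}\max_{k\le N}H_k\to0$ in probability. Sufficiency now follows from Proposition \ref{prop:criterion} with the constant kernel.

For necessity, let $m=\lfloor N/(2\mu)\rfloor$ and fix $\eta>0$. With probability tending to one, $\tau_{m+1}\le N$ and $\max_{k\le m}T_k\le\eta N$. On this event,
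\[
N^{-1/2}\max_{k\le m}V_k\le\m_p(\bX^N,\eta),\qquad N^{-1/r}\max_{k\le m}H_k\le\m_\alpha(\bX^N,\eta).
\]
By Lemma \ref{lem:modulus}, convergence forces the corresponding left side to vanish in probability. For i.i.d.\ variables this is the stated tail condition.
\end{proof}

\section{Proof of Theorem \ref{thm:quenched}}\label{sec:proofQ}

We assume the hypotheses of Theorem \ref{thm:quenched}. We first show that two walks in one environment are rarely close, then bound quenched means, and finally verify (Q) and (Q$^+$). Constants depend only on $P$ and $\ell$.

\subsection{Two walks in one environment}

Let $X'$ be a second walk from $0$ in the environment $\om$, independent of $X$ given $\om$. We keep the notation $\pr$ for the joint law. Fix a unit vector $\theta\perp v$; this is where $d\ge2$ is used. For an integer $u\ge0$, let $x(u)$ and $x'(u)$ be the first points of $X$ and $X'$ of level at least $u$. Their levels lie in $[u,u+1)$. Put
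\[
\Delta_u=(x(u)-x'(u))\cdot\theta .
\]
Let $\mathcal H_u$ be generated by the two paths up to these points. Given $\mathcal H_u$, the environment at levels $\ge u$ still has its original law.

\begin{lem}\label{lem:separate}
There are $R_0,C_0,c>0$ such that the following holds for all integers $R\ge R_0$, $n\ge R^2$ and $u\ge0$. On $\{|\Delta_u|\ge R\}$,
\[
\pr\big(|\Delta_{u'}|\ge2R\text{ for all }u+C_0R^2\le u'\le u+n\ \big|\ \mathcal H_u\big)\ge c\,(R/\sqrt n)^{3/2}.
\]
\end{lem}

\begin{proof}
By symmetry assume that $\Delta_u\ge R$. Take two disjoint finite paths from $x(u)$ and $x'(u)$ which stay at levels $\ge u$. The conditional probability that the walks follow them is the product of their annealed probabilities. At the cost of a factor $\pr(D=\infty)^2$, we may therefore replace the walks by two independent concatenations of i.i.d.\ blocks. We must then also ensure that these are disjoint until they reach level $u+n$.

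The displacement of a block has finite variance. Its $\ell$-component has mean $\lambda=\mu v\cdot\ell>0$, and its $\theta$-component has mean zero. The $\theta$-component is not a.s.\ zero, because the possible displacements span $\R^d$: the step $e_i$ is a block if $\ell_i>0$, and the pair of steps $e_i,e_1$ is a block if $\ell_i=0$.

Let $K\ge8$ be an integer and $R_i=K^iR$. Divide the blocks of each walk into consecutive stages, where stage $i\ge0$ has $R_{i+1}^2$ blocks. Let $S_k$ and $S_k'$ be the displacements of the two walks over the first $k$ blocks of stage $i$. Let $A_i$ be the event that
\begin{enumerate}
\item[(i)] $(S_k-S'_k)\cdot\theta$ is at least $-R_i/2$ throughout the stage, and at least $R_{i+1}$ at its end;
\item[(ii)] every block of the stage has duration at most $R_i/20$, and both $S$ and $S'$ satisfy
\[
|S_k\cdot\ell-\lambda k|\le R_i^{5/4}\ \text{ for all }k,\qquad|(S_k-S_{k'})\cdot\theta|\le R_i/20\ \text{ for }|k-k'|\le R_i^{3/2}.
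\]
\end{enumerate}
The $A_i$ are independent. Keep $K$ fixed and let $R_i\to\infty$. By Donsker's theorem and $\E[T_1^2]<\infty$, the probability of (ii) tends to one. By the reflection principle, that of (i) tends to the probability that a fixed non-degenerate centered Gaussian variable lies in $[1,1+1/K]$. This limit is at least $c/K$. So we can fix $K$, and then $R_0$, such that $\pr(A_i)\ge K^{-3/2}$ for all $i$.

Let $m\ge0$ be minimal with $\lambda R_{m+1}^2\ge2n$. Then $K^{m+1}\le C\sqrt n/R$, so $A_0\cap\dots\cap A_m$ has probability at least $c(R/\sqrt n)^{3/2}$. On this event, if $R_0$ is large, both walks reach level $u+n$ by the end of stage $m$.

Within these stages, let $y$ be a point of the $k$-th block of the first walk and $y'$ a point of the $k'$-th block of the second, with $|(y-y')\cdot\ell|\le1$. Let $i$ be the stage containing $k\vee k'$. Comparing levels by (ii) gives
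\[
|k-k'|\le CR_i^{5/4}\le(R_i/K)^{3/2}
\]
for large $R_0$. In particular $k\wedge k'$ lies in stage $i$ or $i-1$. By (i), the $\theta$-gap is at least $R_i/2$ when both walks have completed $k\vee k'$ blocks. By (ii), moving one walk back to the end of block $k\wedge k'$ changes the gap by at most $R_i/10$. Moving from the ends of the blocks to $y$ and $y'$ changes it by at most another $R_i/10$. Hence
\[
(y-y')\cdot\theta\ge R_i/4 .
\]
The paths are therefore disjoint. At levels above $u+C_0R^2$, with $C_0$ large, we have $i\ge1$ and so $R_i/4\ge2R$.
\end{proof}

Let $0<\sigma_1<\sigma_2<\cdots$ be the \emph{ladder times}, at which the level of $X$ exceeds all its earlier values. Put $x_j=X_{\sigma_j}$.

\begin{lem}\label{lem:close}
For all $n,L\ge1$,
\[
J(n,L):=\E\,\#\big\{j:\sigma_j\le n,\ \min_t|x_j-X'_t|\le L\big\}\le Cn\,(L/\sqrt n)^{1/6}.
\]
\end{lem}

\begin{proof}
We may take $n$ to be an integer.

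\medskip\noindent\textbf{Step 1.} We show that for $R\ge1$
\begin{equation}\label{eq:green}
\sum_{u=0}^n\pr(|\Delta_u|\le R)\le Cn\,(R/\sqrt n)^{1/2}.
\end{equation}
Let $R_0\le R\le\sqrt n$ be an integer. Consider those $u\le n$ for which $R\le|\Delta_u|<2R$ and the event of Lemma \ref{lem:separate} occurs. Any two of them differ by less than $C_0R^2$. Taking the expectation of their number gives
\[
\sum_{u=0}^n\pr(R\le|\Delta_u|<2R)\le CR^2(\sqrt n/R)^{3/2}=Cn\,(R/\sqrt n)^{1/2}.
\]
For $R>\sqrt n$ this bound is trivial. Summing over dyadic multiples of $R_0$ covers all values $|\Delta_u|\ge R_0$.

Now suppose that $|\Delta_u|<R_0$. The vectors $z_i=e_i-(\ell_i/\ell_1)e_1$ span $\ell^\perp$, and $\theta$ is not parallel to $\ell$ because $v\cdot\ell>0$. So $z_i\cdot\theta\ne0$ for some $i$. From $x(u)$, let $X$ take $m$ steps $e_i$ and then only steps $e_1$. From $x'(u)$, let $X'$ take only steps $e_1$. Then
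\[
\Delta_{u+m+2}=\Delta_u+mz_i\cdot\theta+O(1),
\]
where the error is at most $2/\ell_1$. For a fixed large $m$ this gives $R_0\le|\Delta_{u+m+2}|\le C$. These paths use boundedly many sites, all at levels $\ge u$ and each at most twice. By ellipticity their conditional probability is bounded below. The case $|\Delta_u|<R_0$ thus reduces to the previous one, and \eqref{eq:green} follows.

\medskip\noindent\textbf{Step 2.} Let $O_u$ be the diameter of $\{X_t:|X_t\cdot\ell-u|\le L+1\}$, and define $O'_u$ from $X'$ in the same way. Put $\Lambda_k=X_{\tau_k}\cdot\ell$. For $k\ge1$, the $k$-th block lies between the levels $\Lambda_k$ and $\Lambda_{k+1}\le\Lambda_k+T_k$. Hence
\[
O_u\le\tau_1+\sum_{k\ge1}T_k\one_{\{u-L-1-T_k\le\Lambda_k\le u+L+1\}}.
\]
Here $T_k$ is independent of $\Lambda_k$, and $\Lambda_{k+1}-\Lambda_k\ge\min\{\ell_i:\ell_i>0\}$. It follows that
\[
\E[O_u]\le\E[\tau_1]+C\,\E[T_1(L+T_1)]\le CL.
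\]

Let $N_u$ be the number of $x_j$ with level in $[u,u+1)$. At each ladder time, given the past of $X$, the next $\lceil1/\ell_1\rceil$ steps all equal $e_1$ with probability bounded below. So $N_u$ has exponential tails uniformly in $u$, and $\E[N_u^2]\le C$.

If one of these $N_u$ points is within distance $L$ of $X'$, then $|\Delta_u|\le L+O_u+O_u'$. For $R\ge L$, the Cauchy--Schwarz and Markov inequalities and \eqref{eq:green} give
\[
J(n,L)\le C\sqrt n\Big(\sum_{u=0}^n\big[\pr(|\Delta_u|\le3R)+2\pr(O_u>R)\big]\Big)^{1/2}\le Cn\big((R/\sqrt n)^{1/2}+L/R\big)^{1/2}.
\]
If $L\le\sqrt n$, take $R=L^{2/3}n^{1/6}$. Otherwise the lemma is trivial.
\end{proof}

\subsection{Quenched means of transforms}

\begin{prop}\label{prop:key}
Let $f$ be a real function of a block with $\E[f(\zeta_1)]=0$ and $|f|_2^2:=\E[f(\zeta_1)^2]<\infty$. Let $c_k$ be functions of $(\zeta_0,\dots,\zeta_{k-1})$ with values in $[-1,1]$. Then
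\[
n^{-1/2}E_\om\sum_{k=1}^nc_kf(\zeta_k)=U+U',
\]
where, with $C$ independent of $n$, $f$ and $(c_k)$,
\begin{align*}
E[U^2]&\le C\,\E\big[f(\zeta_1)^2(T_1/\sqrt n)^{1/12};\,T_1\le\sqrt n\big]+C|f|_2^2\,n^{-1/24},\\
E|U'|&\le C\sqrt n\;\E\big[|f(\zeta_1)|;\,T_1>\sqrt n/2\big]+C|f|_2\,n^{-1/2}.
\end{align*}
\end{prop}

\begin{proof}
\textbf{Step 1: Passing to ladder times.}
Let $n'=2\mu n$. By Chebyshev's inequality, $\pr(\tau_n>n')\le C/n$. The terms $c_k\one_{\{\tau_k>n'\}}f(\zeta_k)$, $k\le n$, are orthogonal under $\pr$, so their sum has $L^2$ norm at most $C|f|_2$. We put its contribution into $U'$ and assume from now on that $c_k=0$ when $\tau_k>n'$.

Let $w_j=X_{\sigma_j+\cdot}-x_j$. The ladder time $\sigma_j$ is a regeneration time exactly when $D(w_j)=\infty$. In that case the earlier blocks can be read from the path up to $\sigma_j$, by applying \eqref{eq:cut} within that path. Hence there are functions $\hat c_j$ of the path up to $\sigma_j$, with $|\hat c_j|\le\one_{\{\sigma_j\le n'\}}$, such that
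\[
\sum_{k=1}^nc_kf(\zeta_k)=\sum_j\hat c_j\,g(w_j),\qquad g(w)=\sum_\zeta f(\zeta)\one_{\{w\succ\zeta,\ D^\zeta=\infty\}}.
\]
Here and below $\zeta$ runs over irreducible bridges. For a path functional $h$, write $\E h=\E[h(X)]$ and $\bar h=h-\E h$. By \eqref{eq:bridge}, $\E g=0$. So we must bound $\Phi(g)$, where, by the strong Markov property,
\begin{gather*}
\Phi(h):=E_\om\sum_j\hat c_j\bar h(w_j)=\sum_x\pi(x)\psi_h(x),\\
\pi(x)=E_\om\sum_j\hat c_j\one_{\{x_j=x\}},\qquad\psi_h(x)=E_{x,\om}[\bar h(X-x)] .
\end{gather*}
We have $\sum_x|\pi(x)|\le n'$, and $\pi(x)$ depends only on the environment strictly below the level of $x$. For every $h$ to which we apply $\Phi$, the centered variable $\psi_h(x)$ depends only on the environment at or above that level. In particular,
\begin{equation}\label{eq:L1}
E|\Phi(h)|\le2n'\,\E|h| .
\end{equation}

\medskip\noindent\textbf{Step 2: Decomposition into scales.}
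For $L=1,2,4,\dots$ let
\[
g_L(w)=\sum_{|\zeta|\le L}f(\zeta)\one_{\{w\succ\zeta,\ D^\zeta>L\}},
\]
and put $g_{1/2}=0$. Then $g_L-g_{L/2}=h_L-h_L'$, where
\[
h_L=\sum_{L/2<|\zeta|\le L}f(\zeta)\one_{\{w\succ\zeta,\ D^\zeta>L\}},\qquad
h_L'=\sum_{|\zeta|\le L/2}f(\zeta)\one_{\{w\succ\zeta,\ L/2<D^\zeta\le L\}}.
\]
If $w$ begins with two irreducible bridges $\zeta$ and $\zeta'$ with $|\zeta|<|\zeta'|$, then $D^\zeta\le|\zeta'|-|\zeta|$. So each of these sums has at most one non-zero term.

If $D<\infty$ then $D<\tau_1$, so $\pr(t<D<\infty)\le Ct^{-2}$. Put
\[
s_L^2=\E[f(\zeta_1)^2;L/2<T_1\le L],\qquad m_L=\E[|f(\zeta_1)|;L/2<T_1\le L].
\]
From \eqref{eq:bridge} and $\pr(T_1>L/2)\le CL^{-2}$ we get
\begin{equation}\label{eq:norms}
\E[h_L^2]\le s_L^2,\qquad\E|h_L|\le m_L\le C|f|_2/L,\qquad\E[(h_L')^2]\le C|f|_2^2/L^2 .
\end{equation}
Let $L_n$ be the largest power of two not exceeding $\sqrt n$. In the same way,
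\[
\E|g-g_{L_n}|\le\E[|f(\zeta_1)|;T_1>\sqrt n/2]+C|f|_2/n .
\]
By \eqref{eq:L1} we may put $n^{-1/2}\Phi(g-g_{L_n})$ into $U'$. This leaves $U=n^{-1/2}\Phi(g_{L_n})$.

\medskip\noindent\textbf{Step 3: One scale.}
We claim that for $h\in\{h_L,h_L'\}$
\begin{equation}\label{eq:scale}
E[\Phi(h)^2]\le C\big(s_L^2+|f|_2^2/L\big)\,J(n',CL).
\end{equation}
Call a functional \emph{local} if it is determined by the path up to time $2L\wedge D$. Both $h_L$ and $h_L'$ are local. The quenched mean of a local functional, for the walk started at $x$, depends only on the sites within distance $2L$ of $x$ whose level is at least that of $x$.

Let $|x-x'|>4L$ and, say, $x\cdot\ell\le x'\cdot\ell$. Then $\psi_h(x')$ is centered and independent of $\pi(x)\psi_h(x)\pi(x')$. So the terms of $\Phi(h)$ at $x$ and $x'$ are orthogonal. Partitioning $\Z^d$ into cubes $Q$ of side $L$, we get
\[
E[\Phi(h)^2]\le C\sum_QE[\Phi_Q^2],\qquad\Phi_Q=E_\om\sum_j\hat c_jI_j\bar h(w_j),\qquad I_j=\one_{\{\sigma_j\le n',\,x_j\in Q\}} .
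\]

Let $Q^+$ be the $2L$-neighborhood of $Q$, and let $W_Q=P_\om(X\text{ visits }Q^+)$. The sum defining $\Phi_Q$ vanishes unless $X$ visits $Q^+$. By the Cauchy--Schwarz inequality under $P_\om$,
\begin{equation}\label{eq:CS}
E[\Phi_Q^2]\le\E\Big[W_Q\Big(\sum_j\hat c_jI_j\bar h(w_j)\Big)^2\Big].
\end{equation}
Put $J_Q=\E[W_Q\sum_jI_j]$. Reading $W_Q$ as a probability for $X'$ gives $\sum_QJ_Q\le J(n',CL)$.

The hitting probability $W_Q$ depends only on the environment \emph{outside} $Q^+$. Let $\mathcal F_j$ be generated by that environment and the path up to $\sigma_j$. The quenched weight of this path involves only sites strictly below $x_j$. Hence, for every local functional $F$,
\begin{equation}\label{eq:fresh}
\E[F(w_j)\mid\mathcal F_j]=\E F\qquad\text{on }\{x_j\in Q\}.
\end{equation}

Expand the square in \eqref{eq:CS}. If $j'\ge j+2L$, then $h(w_j)$ is $\mathcal F_{j'}$-measurable, and the $(j,j')$ term vanishes by \eqref{eq:fresh}. For $h=h_L'$, bound each remaining product by half the sum of the two squares. By \eqref{eq:fresh} and \eqref{eq:norms}, the total is at most
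\[
4L\,\E[(h_L')^2]\,J_Q\le C|f|_2^2J_Q/L.
\]

For $h=h_L$, the diagonal terms give at most $s_L^2J_Q$. For the other terms we use that long blocks cannot overlap. Let $j<j'$, and suppose that $w_j\succ\zeta$ with $|\zeta|\le L$ and that $h_L(w_{j'})\ne0$. Then $D(w_{j'})>L$. By irreducibility of $\zeta$, the ladder time $\sigma_{j'}$ cannot lie in $(\sigma_j,\sigma_j+|\zeta|)$. Thus
\[
|h_L(w_j)h_L(w_{j'})|\le|h_L(w_{j'})|\sum_{L/2<|\zeta|\le L}|f(\zeta)|\one_{\{w_j\succ\zeta,\ \sigma_j+|\zeta|\le\sigma_{j'}\}},
\]
and the last sum is $\mathcal F_{j'}$-measurable. Apply \eqref{eq:fresh} at $j'$, drop the constraints involving $j'$, and apply \eqref{eq:fresh} at $j$. With \eqref{eq:bridge} this gives
\[
\E\big[W_QI_jI_{j'}|h_L(w_j)h_L(w_{j'})|\big]\le m_L^2\,\E[W_QI_j].
\]
The three terms produced by the centering satisfy the same bound, by at most one application of \eqref{eq:fresh}. The off-diagonal terms therefore total at most $16Lm_L^2J_Q\le C|f|_2^2J_Q/L$. Summing over $Q$ proves \eqref{eq:scale}.

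\medskip\noindent\textbf{Step 4: Summing the scales.}
By \eqref{eq:scale} and Lemma \ref{lem:close},
\[
E[U^2]^{1/2}\le C\sum_{L\le L_n}\big(s_L^2+|f|_2^2/L\big)^{1/2}(L/\sqrt n)^{1/12}.
\]
The weights $(L/\sqrt n)^{1/12}$ have a bounded sum over powers of two $L\le L_n$. The Cauchy--Schwarz inequality now yields
\[
E[U^2]\le C\sum_{L\le L_n}\big(s_L^2+|f|_2^2/L\big)(L/\sqrt n)^{1/12},
\]
which implies the asserted bound.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:quenched}]
Again $n$ runs over the powers of $2$. Apply Proposition \ref{prop:key} with $f(\zeta_1)$ a coordinate of $Y_1$, so that $|f(\zeta_1)|\le2T_1$. For $t\ge1$,
\[
\sum_{n\ge t^2}(t/\sqrt n)^{1/12}\le C,\qquad\sum_{n<4t^2}\sqrt n\le Ct .
\]
For every sequence of transforms we therefore have
\[
\sum_n\big(E[U^2]+E|U'|\big)\le C\,\E[T_1^2]<\infty.
\]
So $U$ and $U'$ tend to zero a.s., and (Q) holds.

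Since $V_1\le2T_1$ is square integrable, the strong law gives
\[
n^{-p/2}\sum_{k\le n}V_k^p\le\Big(n^{-1/2}\max_{k\le n}V_k\Big)^{p-2}\,\frac1n\sum_{k\le n}V_k^2\to0\qquad\pr\text{-a.s.}
\]
Proposition \ref{prop:criterion}(a), applied along a sequence $p\downarrow2$, proves (a).

In (b), quenched convergence implies annealed convergence, so necessity follows from Theorem \ref{thm:annealed}. For sufficiency, choose $0<\beta\le\frac1{24}$ with $\E[T_1^{2+2\beta}]<\infty$. For the same $f$, Proposition \ref{prop:key} gives $E[U^2]+E|U'|\le Cn^{-\beta}$. Thus (Q$^+$) holds with exponent $\beta/2$.

It remains to show that $n^{-1/r}\max_{k\le n}H_k\to0$ conditionally. Put $t_n=n^{1/(2+2\beta)}$. Since $\sum_nn\pr(T_1>t_n)<\infty$, almost surely $\max_{k\le n}T_k\le t_n$ for all large $n$. Fix $\eps>0$, and let $\mathcal B_n$ be the set of blocks with H\"older norm $H>\eps n^{1/r}$ and duration at most $t_n$. By the tail assumption, $q_n=\pr(\zeta_1\in\mathcal B_n)=o(1/n)$.

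Apply Proposition \ref{prop:key} with $c_k=1$ and $f=\sqrt n(\one_{\mathcal B_n}-q_n)$. Here $|f|_2^2\le nq_n\le C$, and $|f|\le Cn^{-1/2}$ on blocks of duration greater than $t_n$. Since $t_n/\sqrt n$ is a negative power of $n$, both bounds in the proposition are $O(n^{-c})$ for some $c>0$. Consequently, for a.e.\ $\om$,
\[
E_\om\,\#\{1\le k\le n:\zeta_k\in\mathcal B_n\}=nq_n+U+U'\to0 .
\]
Letting $\eps$ run over the positive rationals gives the required conditional convergence. Proposition \ref{prop:criterion}(b) completes the proof.
\end{proof}

\begin{thebibliography}{CFKMZ17}

\bibitem[BBOS26]{BBOS} J.~B\"aumler, N.~Berger, T.~Orenshtein and M.~Slowik. Invariance principles for rough walks in random conductances. arXiv:2603.18748, 2026.

\bibitem[BeS15]{BeS} M.~Beiglb\"ock and P.~Siorpaes. Pathwise versions of the Burkholder--Davis--Gundy inequality. \emph{Bernoulli} 21, 2015.

\bibitem[BDR14]{BDR} N.~Berger, A.~Drewitz and A.~F.~Ram\'irez. Effective polynomial ballisticity conditions for random walk in random environment. \emph{Comm. Pure Appl. Math.} 67, 2014.

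\bibitem[BZ08]{BZ} N.~Berger and O.~Zeitouni. A quenched invariance principle for certain ballistic random walks in i.i.d.\ environments. In \emph{In and Out of Equilibrium 2}, Birkh\"auser, 2008.

\bibitem[BoS02]{BoS} E.~Bolthausen and A.-S.~Sznitman. On the static and dynamic points of view for certain random walks in random environment. \emph{Methods Appl. Anal.} 9, 2002.

\bibitem[BSS16]{BSS} \'E.~Bouchet, C.~Sabot and R.~S.~dos Santos. A quenched functional central limit theorem for random walks in random environments under $(T)_\gamma$. \emph{Stochastic Process. Appl.} 126, 2016.

\bibitem[BFH09]{BFH} E.~Breuillard, P.~Friz and M.~Huesmann. From random walks to rough paths. \emph{Proc. Amer. Math. Soc.} 137, 2009.

\bibitem[Che18]{Ch} I.~Chevyrev. Random walks and L\'evy processes as rough paths. \emph{Probab. Theory Related Fields} 170, 2018.

\bibitem[CFKMZ17]{CFKMZ} I.~Chevyrev, P.~K.~Friz, A.~Korepanov, I.~Melbourne and H.~Zhang. Multiscale systems, homogenization, and rough paths. arXiv:1712.01343, 2017.

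\bibitem[DOP21]{DOP} J.-D.~Deuschel, T.~Orenshtein and N.~Perkowski. Additive functionals as rough paths. \emph{Ann. Probab.} 49, 2021.

\bibitem[EFO26]{EFO} M.~Engel, P.~K.~Friz and T.~Orenshtein. Nonlinear effects within invariance principles. \emph{Commun. Pure Appl. Anal.}, 2026. doi:10.3934/cpaa.2026046.

\bibitem[FV10]{FV} P.~K.~Friz and N.~B.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem[HJ74]{HJ} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.} 52, 1974.

\bibitem[Kel16]{Ke} D.~Kelly. Rough path recursions and diffusion approximations. \emph{Ann. Appl. Probab.} 26, 2016.

\bibitem[Lep76]{Le} D.~L\'epingle. La variation d'ordre $p$ des semi-martingales. \emph{Z. Wahrsch. Verw. Gebiete} 36, 1976.

\bibitem[LO21]{LO} O.~Lopusanschi and T.~Orenshtein. Ballistic random walks in random environment as rough paths: convergence and area anomaly. \emph{ALEA} 18:945--962, 2021. Numbering as in arXiv:1812.01403.

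\bibitem[Lyo98]{Ly} T.~J.~Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoam.} 14, 1998.

\bibitem[Ope26]{OA} OpenAI. Directional transience implies ballisticity. Preprint, github.com/openai/math, 2026.

\bibitem[Ore21]{Or} T.~Orenshtein. Rough invariance principle for delayed regenerative processes. \emph{Electron. Commun. Probab.} 26, no.~37, 2021. arXiv:2101.05222.

\bibitem[RaS04]{RaSu} A.~Ra\v ckauskas and C.~Suquet. Necessary and sufficient condition for the Lamperti invariance principle. \emph{Theory Probab. Math. Statist.} 68, 2004.

\bibitem[RAS09]{RS} F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Almost sure functional central limit theorem for ballistic random walk in random environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45, 2009.

\bibitem[ST17]{ST} C.~Sabot and L.~Tournier. Random walks in Dirichlet environment: an overview. \emph{Ann. Fac. Sci. Toulouse Math.} 26, 2017.

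\bibitem[SV73]{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. Limit theorems for random walks on Lie groups. \emph{Sankhy\=a Ser. A} 35, 1973.

\bibitem[Szn00]{Sz00} A.-S.~Sznitman. Slowdown estimates and central limit theorem for random walks in random environment. \emph{J. Eur. Math. Soc.} 2, 2000.

\bibitem[Szn01]{Sz01} A.-S.~Sznitman. On a class of transient random walks in random environment. \emph{Ann. Probab.} 29, 2001.

\bibitem[SZ99]{SZ} A.-S.~Sznitman and M.~Zerner. A law of large numbers for random walks in random environment. \emph{Ann. Probab.} 27, 1999.

\end{thebibliography}
\end{document}
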